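\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight Space Bounds for Set Cover in Edge-Arrival Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Set cover asks for the fewest of $d$ given subsets of $[n]$ whose union is $[n]$. In an edge-arrival stream, each update reveals a single membership of an item in a subset. For ratios $\alpha\ge\sqrt n$, Khanna, Konrad, and Alexandru (PODS 2023) placed the one-pass space complexity between $\tilde\Omega(dn^2/\alpha^4)$ and $\tilde O(dn/\alpha^2)$. For random order they gave an $\tilde O(\sqrt n)$-approximation in $\tilde O(d/\sqrt n)$ space, with no matching lower bound. We close both gaps. For $\sqrt n\,\mathrm{polylog}(nd)\le\alpha\le n/\mathrm{polylog}(nd)$, the space complexity is $\tilde\Theta(dn^2/\alpha^4+n)$ in adversarial order and $\tilde\Theta(dn/\alpha^3+n)$ in random order. Our algorithms iterate the step that underlies the maximum coverage sketch of Ene et al.: cap the items that lie in many subsets, and hash the sparse remainder.
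\end{abstract}

\section{Introduction}

Set cover is a basic NP-hard problem. It models tasks such as choosing documents that span a list of topics, or vertices that dominate a network. The input is a family of $d$ subsets of a universe of $n$ items, and we want a smallest subfamily that covers every item. We write $\OPT$ for its size. The greedy algorithm achieves ratio $1+\ln n$, but it returns to the whole input many times, and the input can have $nd$ entries.

We study algorithms that read the input once. In the \emph{edge-arrival} model, each update says that one item belongs to one subset, and the updates of a subset may be scattered over the stream. This is the form the input takes when it is an event log or the edge list of a graph. Even one counter per subset costs $d$ words, so an algorithm with $o(d)$ space must recognize useful subsets without knowing their sizes.

For ratios $\alpha$ below $\sqrt n$, the one-pass complexity is $\tilde\Theta(dn/\alpha)$ \cite{AKL16}. Above $\sqrt n$, Khanna, Konrad, and Alexandru \cite{KKA23} showed that $o(d)$ space becomes possible, and they left two gaps. In adversarial order, their upper and lower bounds differ by a factor of $\alpha^2/n$, which can be almost $n$. In random order, it was not known whether their algorithm is optimal, or how the space should fall as $\alpha$ grows.

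We determine the space complexity in both orders, up to polylogarithmic factors. In adversarial order we give an algorithm that meets their lower bound. In random order we give both an algorithm and a matching lower bound.

\subsection{Related Work}

Most work on streaming set cover uses the \emph{set-arrival} model, in which each subset arrives whole. There, Emek and Ros\'en \cite{ER14} obtain ratio $O(\sqrt n)$ in one pass and $\tilde O(n)$ space, and Chakrabarti and Wirth \cite{CW16} extend this to several passes. Assadi, Khanna, and Li \cite{AKL16} prove the tight one-pass bound below $\sqrt n$. For the pass complexity, see Assadi and Sundaresan \cite{AS26}.

For edge arrivals, the dominating set algorithm of Khanna and Konrad \cite{KK22} yields ratio $\tilde O(\sqrt n)$ in $\tilde O(d+n)$ space. It keeps a counter for every subset, and picks a subset with a probability that doubles as its counter grows. The work closest to ours is \cite{KKA23}. Leaving aside the $\tilde O(n)$ bits that hold the output, it proves the following for $\alpha=\tilde\Omega(\sqrt n)$.
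\begin{itemize}
\item In adversarial order, $\tilde O(dn/\alpha^2)$ bits suffice and $\tilde\Omega(dn^2/\alpha^4)$ bits are necessary.
\item In random order, $\tilde O(d/\sqrt n)$ bits suffice for ratio $\tilde O(\sqrt n)$.
\end{itemize}
To our knowledge these bounds have not been improved.

For maximum coverage, Bateni, Esfandiari, and Mirrokni \cite{BEM17} showed that one may cap the number of subsets kept for each item. Ene, Epasto, Mirrokni, Nguyen, Nguyen, Woodruff, and Zhong \cite{EEM25} turned this into a linear sketch, which is our starting point. Indyk and Vakilian \cite{IV19} used $\ell_2$ heavy hitters to estimate maximum coverage within a factor $\alpha$ in $\tilde O(d/\alpha^2)$ space.

\subsection{Our Contributions}

\textbf{Adversarial Order Results.} Our first algorithm saves the full factor of $\alpha^2/n$.

\begin{theorem}\label{thm:adv}
For every $\alpha\ge\sqrt n$, there is a one-pass edge-arrival algorithm that uses $\tilde O(dn^2/\alpha^4+n)$ bits and $\tilde O(1)$ update time, and with high probability outputs a cover of size $O(\alpha\log^2(nd))\cdot\OPT$.
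\end{theorem}

The sketch of \cite{EEM25} rests on two steps. An item that lies in many subsets can be capped, because a few random subsets cover it anyway. What is left is sparse enough to be hashed into buckets and read with CountSketch. There the cap is applied once, and decoding waits until the stream ends.

For set cover, a subset must be recognized during the stream, before too many of its updates have gone by. Moreover, one cap bounds only the \emph{sum} of the remaining subset sizes, which leads to $dn/\alpha^2$. We apply the cap $O(\log d)$ times, with the doubling sampling rates of \cite{KK22}. This bounds the \emph{sum of squares}, and CountSketch then saves the factor $\alpha^2/n$ a second time. We arrange the caps in a pipeline so that no sketch affects its own input.

\medskip\noindent
\textbf{Random Order Results.} The same repeated cap gives a better bound in random order, and we prove that this bound is optimal.

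\begin{theorem}\label{thm:rand}
For every $\alpha\ge\sqrt n$, there is a one-pass algorithm for random-order edge-arrival streams that uses $\tilde O(dn/\alpha^3+n)$ bits, and with high probability outputs a cover of size $O(\alpha\log^6(nd))\cdot\OPT$.
\end{theorem}

\begin{theorem}\label{thm:lb}
Let $\sqrt n\le\alpha\le n/(8\log_2d)$ and $d\ge\alpha^2$. Suppose a one-pass algorithm, on every instance presented in random order, outputs a number in $[\OPT,\alpha\OPT]$ with probability at least $2/3$. Then it uses $\tilde\Omega(dn/\alpha^3)$ bits.
\end{theorem}

At $\alpha=\tilde\Theta(\sqrt n)$, Theorem~\ref{thm:lb} shows that the $\tilde O(d/\sqrt n)$ bound of \cite{KKA23} is optimal. Together with their adversarial lower bound, we obtain the following.

\begin{corollary}\label{cor:main}
There is a constant $c$ such that, for $\sqrt n\log^c(nd)\le\alpha\le n/\log^c(nd)$, the one-pass space complexity of $\alpha$-approximate edge-arrival set cover is
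\[
\tilde\Theta\Big(\frac{dn^2}{\alpha^4}+n\Big)\ \text{in adversarial order},\qquad
\tilde\Theta\Big(\frac{dn}{\alpha^3}+n\Big)\ \text{in random order}.
\]
\end{corollary}

The additive $n$ is forced by the output. We do not determine whether it can be avoided when only the value $\OPT$ is to be estimated. Unlike the sketch of \cite{EEM25}, our algorithms do not handle deletions. This is unavoidable, since with deletions dominating set (where $d=n$) already needs $\tilde\Omega(n^2/\alpha)$ bits \cite{KK22}.

\subsection{Road Map}
Section~\ref{sec:prelim} fixes the model and the tools. Sections~\ref{sec:adv} and~\ref{sec:rand} give the adversarial-order and random-order algorithms. Section~\ref{sec:lb} proves the lower bounds and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We use $i$ for items and $j$ for subsets, and assume that $n$ is large. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides powers of $\log(nd)$. Let $\lambda=\lceil C\log(nd)\rceil$ for a large constant $C$. ``With high probability'' (w.h.p.) means with probability $1-(nd)^{-c}$, where $c$ can be made any constant by increasing $C$. We take union bounds over polynomially many events without comment. All samples and random partitions of the subsets use $\lambda$-wise independent hash functions, which take $\tilde O(1)$ bits each.

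\subsection{Streaming Model}
An update $(i,j)$ states that item $i$ belongs to subset $j$. Each membership appears exactly once, and every item belongs to some subset. An adversarial order is fixed before the algorithm tosses its coins. A random order is a uniformly random permutation of the updates. The length of the stream is not known in advance.

As in \cite{KKA23}, a cover comes with a certificate. At the end of the stream, the algorithm assigns every item to a subset that contains it. The size of the cover is the number of distinct subsets used.

Both of our algorithms store the first subset seen for each item, and use it as a \emph{fallback} if the item is otherwise unassigned. The output is therefore always valid and has size at most $\min\{n,d\}$. So for the algorithms we may assume that $\alpha$ is an integer with $\sqrt n\le\alpha<\min\{n,d\}$. We set
\[
J=\lceil\log_2(d/\alpha)\rceil,\qquad p_\ell=\min\{1,\,2^\ell\alpha/d\}\quad(0\le\ell\le J).
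\]
Then $p_0=\alpha/d$, $p_\ell\le2p_{\ell-1}$, $p_J=1$, and $\lambda\ge32J$.

\subsection{CountSketch}
For a vector $\mathbf x$, let $\mathbf x_{-k}$ be $\mathbf x$ with its $k$ largest entries in absolute value set to zero.

\begin{fact}[\cite{CCF04}]\label{fact:cs}
A CountSketch with $B$ buckets per row and $O(\lambda)$ rows uses $\tilde O(B)$ bits, and supports updates and point queries in $\tilde O(1)$ time. For a fixed $\mathbf x\in\mathbb Z^d$ with polynomially bounded entries, w.h.p.\ it estimates every coordinate within $O(\|\mathbf x_{-B/4}\|_2/\sqrt B)$.
\end{fact}

\subsection{Useful Inequalities}

\begin{fact}[\cite{BR94,Hoe63}]\label{fact:conc}
Let $X$ be hypergeometric, or a sum of $\lambda$-wise independent variables in $[0,1]$. W.h.p.\ $X\le2\max\{\E X,\lambda\}$. If $\E X\ge\lambda$, then w.h.p.\ $X>\E X/2$. In the hypergeometric case, $\Pr[|X-\E X|\ge a]\le2e^{-a^2/(3\nu)}$ whenever $\E X\le\nu$ and $0\le a\le\nu$.
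\end{fact}

For distributions on a finite set, $\mathrm{TV}$ is the total variation distance, and $H^2(P,Q)=\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2\le2$. The function $H$ is a metric and $H^2$ is convex. Also $H^2(P,Q)\le D(P\|Q)$, where $D$ is the Kullback--Leibler divergence in nats.

\section{Adversarial-Order Algorithm}\label{sec:adv}

We prove Theorem~\ref{thm:adv} with Capped-Cover (Algorithm~\ref{alg:adv}). We first describe it informally.

Updates flow through levels $0,\dots,J$. Level $\ell$ samples subsets at rate $p_\ell$ and estimates how many updates each sampled subset has sent to it. Once this estimate passes a threshold, the level uses the subset to cover items. It passes on only the updates whose items it has not yet covered.

This caps every item: at most $\lambda/p_\ell$ of its updates get through from subsets that are over the threshold. Hence few subsets are large at the next level, which can afford to sample twice as densely. The last level samples every subset, so no subset gets many updates past it.

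\begin{algorithm}[ht]
\caption{Capped-Cover $(n,d,\alpha)$}\label{alg:adv}
\begin{algorithmic}[1]
\STATE Set $b=n+\lceil dn^2/\alpha^4\rceil$, $y=2\lambda n/\alpha$, and $y_\ell=y\max\{1,\sqrt{p_\ell d/b}\}$.
\STATE For $0\le\ell\le J$, sample a family $R_\ell\subseteq[d]$ at rate $p_\ell$ and set $M_\ell=\emptyset$.
\STATE For $1\le\ell\le J$, keep a CountSketch $CS_\ell$ with $\Theta(\lambda^3b)$ buckets per row.
\STATE \textbf{Upon an update $(i,j)$:}
\FOR{$\ell=0,\dots,J$}
  \IF{$j\in R_\ell$}
    \STATE If $\ell\ge1$, add $1$ to coordinate $j$ in $CS_\ell$.
    \STATE If $\ell=0$ or $CS_\ell$ estimates coordinate $j$ to be at least $3\ell y_\ell$, \emph{accept} the update: assign $i$ to $j$ and add $i$ to $M_\ell$.
  \ENDIF
  \STATE If $i\in M_\ell$, stop processing this update.
\ENDFOR
\STATE \textbf{At the end:} give each unassigned item its fallback subset.
\end{algorithmic}
\end{algorithm}

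The levels use independent randomness. Let $\mathcal S_\ell$ be the stream of updates that reach level $\ell$, and let $\mathcal S_{J+1}$ consist of those that pass every level. Let $c_\ell(j)$ be the number of updates of subset $j$ in $\mathcal S_\ell$, so that $c_{\ell+1}(j)\le c_\ell(j)$.

The stream $\mathcal S_\ell$ depends only on levels $0,\dots,\ell-1$. We may therefore treat it as fixed when we analyze level $\ell$. We call level $\ell$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] Either $\ell=0$, or every estimate of $CS_\ell$ has error at most $y_\ell$ at all times.
\item[(G2)] The updates it accepts come from at most $2(\alpha+\lambda)$ subsets.
\item[(G3)] $\sum_j\max\{0,\ c_{\ell+1}(j)-(3\ell+1)y_\ell\}\le\lambda n/p_\ell$.
\end{enumerate}

We begin with the cap.

\begin{lemma}\label{lem:cap}
W.h.p., if level $\ell$ satisfies (G1), then it satisfies (G3).
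\end{lemma}
\begin{proof}
Call the $r$-th update of a subset in $\mathcal S_\ell$ \emph{late} if $r\ge(3\ell+1)y_\ell$. Lateness does not depend on the randomness of level $\ell$. Under (G1), every late update of a sampled subset is accepted.

Fix an item $i$. Its late updates come from distinct subsets. If it has at least $\lceil\lambda/p_\ell\rceil$ of them, then by Fact~\ref{fact:conc}, w.h.p.\ one of the first $\lceil\lambda/p_\ell\rceil$ comes from $R_\ell$. That update puts $i$ in $M_\ell$, so neither it nor any later update of $i$ is passed on.

Thus each item has at most $\lambda/p_\ell$ late updates in $\mathcal S_{\ell+1}$. Each subset has fewer than $(3\ell+1)y_\ell$ updates that are not late, and (G3) follows.
\end{proof}

For $\ell\ge1$, put $z_\ell=(3\ell-1)y_\ell$. Call subset $j$ \emph{large} at level $\ell$ if $c_\ell(j)\ge z_\ell$, and \emph{small} otherwise. We now show that there are few large subsets and that the small ones have little $\ell_2$ mass.

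\begin{lemma}\label{lem:mass}
Let $1\le\ell\le J$, and suppose that levels $0,\dots,\ell-1$ are good. Then at most $\alpha/p_\ell$ subsets are large at level $\ell$, and
\[
\sum_{j\text{ small at level }\ell}c_\ell(j)^2\le27J^3dy^2 .
\]
\end{lemma}
\begin{proof}
Let $1\le r\le\ell$. A subset that is large at level $r$ contributes at least
\[
z_r-(3r-2)y_{r-1}\ge y_r\ge2\lambda n/\alpha
\]
to the sum in (G3) for level $r-1$. So there are at most $\alpha/(2p_{r-1})\le\alpha/p_r$ such subsets. Taking $r=\ell$ gives the first claim.

Set $z_0=0$, and group the small subsets by the index $r\in\{0,\dots,\ell-1\}$ with $z_r\le c_\ell(j)<z_{r+1}$. Group $r$ has at most $\alpha/p_r$ members. For $r=0$ this holds because $\alpha/p_0=d$. For $r\ge1$ it holds because $c_r(j)\ge c_\ell(j)\ge z_r$. The contribution of group $r$ is therefore at most
\[
\frac{\alpha}{p_r}\,z_{r+1}^2\le\frac{\alpha}{p_r}\cdot9J^2y^2\Big(1+\frac{2p_rd}{b}\Big)\le27J^2dy^2,
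\]
where we used $\alpha/p_r\le d$ and $\alpha\le b$. There are at most $J$ groups.
\end{proof}

\begin{lemma}\label{lem:good}
W.h.p.\ every level is good.
\end{lemma}
\begin{proof}
Level $0$ is good w.h.p.\ by Lemma~\ref{lem:cap} and because $\E|R_0|=\alpha$. Now let $\ell\ge1$, and fix good outcomes for the earlier levels.

By Lemma~\ref{lem:mass} and Fact~\ref{fact:conc}, w.h.p.\ $R_\ell$ contains at most $2(\alpha+\lambda)$ large subsets. The sum of $c_\ell(j)^2$ over the small subsets in $R_\ell$ has expectation at most $27J^3p_\ell dy^2\le27J^3by_\ell^2$. Each term is at most $9J^2y_\ell^2$. By Fact~\ref{fact:conc}, the sum is $O(\lambda^3by_\ell^2)$ w.h.p.

Fix such an $R_\ell$. At any time, the vector held by $CS_\ell$ is entrywise between $0$ and the restriction of $c_\ell$ to $R_\ell$. After removing at most $2(\alpha+\lambda)$ entries, its squared norm is thus $O(\lambda^3by_\ell^2)$. The vector is independent of the hash functions of $CS_\ell$. With a large enough constant in the number of buckets, Fact~\ref{fact:cs} applied to every prefix of $\mathcal S_\ell$ gives (G1).

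Under (G1), an accepted update comes from a sampled subset with $c_\ell(j)\ge3\ell y_\ell-y_\ell=z_\ell$. This gives (G2), and Lemma~\ref{lem:cap} gives (G3).
\end{proof}

\begin{lemma}\label{lem:advcost}
If every level is good, the cover has size $O(\alpha\lambda^2)\cdot\OPT$.
\end{lemma}
\begin{proof}
By (G2), accepted updates use at most $2(J+1)(\alpha+\lambda)$ subsets. It remains to count the fallback items.

Since $p_J=1$, level $J$ accepts every late update, so $c_{J+1}(j)<(3J+1)y_J$ for all $j$. From $b\ge dn^2/\alpha^4$ and $\alpha^2\ge n$ we get
\[
y_J\le\frac{2\lambda n}{\alpha}\cdot\frac{\alpha^2}{n}=2\lambda\alpha .
\]
Every update of a fallback item lies in $\mathcal S_{J+1}$. Hence each subset of an optimal cover contains at most $2(3J+1)\lambda\alpha$ fallback items.
\end{proof}

\begin{lemma}\label{lem:advspace}
Capped-Cover uses $\tilde O(dn^2/\alpha^4+n)$ bits and $\tilde O(1)$ update time.
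\end{lemma}
\begin{proof}
Each of the $J+1$ levels stores a hash function, an $n$-bit vector for $M_\ell$, and a sketch of $\tilde O(b)$ bits. The assignments and fallbacks take $O(n\log d)$ bits. An update causes at most one sketch update and one point query per level.
\end{proof}

Lemmas~\ref{lem:good}, \ref{lem:advcost}, and~\ref{lem:advspace} prove Theorem~\ref{thm:adv}.

\section{Random-Order Algorithm}\label{sec:rand}

We prove Theorem~\ref{thm:rand} with Windowed-Cover (Algorithm~\ref{alg:rand}).

In random order, a short window of the stream is a sample of the updates still to come. The caps can then be applied one after another in time. A window also suffices to estimate the size of a large subset. As in \cite{KKA23}, we split the subsets into batches and watch one batch at a time. The cap ensures that few of the watched subsets receive any relevant update, and only those need a counter.

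Let $N$ be the length of the stream, so $n\le N\le nd$. We run a copy of the algorithm for each guess $N'=n(1+\lambda^{-2})^r\le nd$, where $r\ge0$ is an integer. There are $O(\lambda^3)$ guesses. We drop any copy that exceeds the space bound, and output the smallest cover found, or the fallback cover if no copy remains. All these covers are valid. It thus suffices to analyze the copy with $N/(1+\lambda^{-2})<N'\le N$.

\begin{algorithm}[ht]
\caption{Windowed-Cover $(n,d,\alpha,N')$}\label{alg:rand}
\begin{algorithmic}[1]
\STATE Initially no subset is \emph{selected} and no item is \emph{marked}.
\STATE \textbf{Throughout:} if $(i,j)$ arrives and $j$ is selected, assign $i$ to $j$, and mark $i$ when the current window ends.
\FOR{each \emph{phase} $\sigma=n,n/2,n/4,\dots$ with $\sigma\ge\lambda^6\alpha$}
  \STATE A \emph{window} is the next $\lceil\lambda^3N'/\sigma\rceil$ updates. Set $\theta_\ell=\frac\sigma4(1+\frac\ell J)$.
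  \FOR{each \emph{step} $\ell=0,\dots,J$}
    \STATE Sample a fresh family $R\subseteq[d]$ at rate $p_\ell$.
    \IF{$\ell=0$}
      \STATE Select every subset in $R$.
    \ELSE
      \STATE Hash the subsets into $\alpha$ fresh batches, and read $\alpha$ windows.
      \STATE In window $a$, for each unselected $j\in R$ in batch $a$, count the updates $(i,j)$ with $i$ unmarked. Store only nonzero counters, and discard them after the window.
      \STATE Subset $j$ \emph{passes} if $\sigma/\lambda^3$ times its count is at least $(\theta_{\ell-1}+\theta_\ell)/2$.
      \STATE After all $\alpha$ windows, select the subsets that passed.
    \ENDIF
    \STATE Wait for $\alpha$ further windows.
  \ENDFOR
\ENDFOR
\STATE Read the rest of the stream, and give each unassigned item its fallback subset.
\end{algorithmic}
\end{algorithm}

An update is \emph{live} if it has not arrived and its item is unmarked. The \emph{degree} of a subset is its number of live updates. Degrees never increase. We maintain the following invariant, which clearly holds for $\sigma=n$:
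\begin{equation}\label{eq:inv}
\text{when phase $\sigma$ begins, every unselected subset has degree at most $\sigma$.}
\end{equation}

\begin{lemma}\label{lem:window}
Phase $\sigma$ reads at most a $\lambda^4\alpha/\sigma$ fraction of the stream. Given the past, each of its windows is a uniformly random set of the remaining updates, at rate $(1\pm5\lambda^{-2})\lambda^3/\sigma$. W.h.p.\ the following holds for every window and every subset whose degree $g$ at the start of the window is at most $\sigma$. If $X$ of its live updates arrive in the window, then $|X\sigma/\lambda^3-g|<\sigma/(8J)$.
\end{lemma}
\begin{proof}
A phase has $(2J+1)\alpha$ windows, each of length at most $2\lambda^3N/\sigma$. This gives the first claim. Summing over $\sigma\ge\lambda^6\alpha$, all phases together read at most $2N/\lambda^2$ updates. Since $N'\ge n\ge\sigma$, rounding changes a window length by a factor of at most $1+\lambda^{-3}$. The claim about the rate follows.

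Finally, $X$ is hypergeometric with mean at most $2\lambda^3$, so w.h.p.\ $|X-\E X|\le\lambda^2$. The error is then at most $\sigma/\lambda+5\sigma/\lambda^2<\sigma/(8J)$.
\end{proof}

Assume this event, and fix a phase that satisfies \eqref{eq:inv}. Consider a subset that is watched in step $\ell\ge1$. It passes if its degree at the start of its window is at least $\theta_\ell$. If it passes, that degree exceeds $\theta_{\ell-1}$.

Let $\mathcal H_0$ be the family of subsets that are unselected when the phase begins. For $\ell\ge1$, let $\mathcal H_\ell$ be the family of unselected subsets of degree at least $\theta_\ell$ just before the selection in step $\ell$. Selection is postponed until all batches have been watched. So $\mathcal H_\ell$, and the set of live updates at that moment, are independent of the sample and batches of step $\ell$. As degrees only decrease, step $\ell$ selects all of $\mathcal H_\ell\cap R$.

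\begin{lemma}\label{lem:cap2}
W.h.p., at the end of step $\ell$, every item has at most $D_\ell=4\sigma/(\lambda^2\alpha p_\ell)$ live updates from subsets in $\mathcal H_\ell$.
\end{lemma}
\begin{proof}
Let $q=\lambda^3\alpha/\sigma\le1$, so that $D_\ell=4\lambda/(p_\ell q)$. Take an item with more than $D_\ell$ such updates at the moment of selection. They come from distinct subsets, so w.h.p.\ more than $2\lambda/q$ of them come from $R$, and these subsets get selected. The waiting period samples the remaining updates at rate at least $q/2$. By Fact~\ref{fact:conc}, w.h.p.\ it contains one of these updates. The item is then marked and has no live updates.
\end{proof}

\begin{lemma}\label{lem:step}
W.h.p.\ each step selects at most $2(\alpha+\lambda)$ subsets, and \eqref{eq:inv} holds with $\sigma/2$ in place of $\sigma$ when the phase ends.
\end{lemma}
\begin{proof}
For step $0$ we have $\E|R|=\alpha$. For $\ell\ge1$, only an unselected subset of degree more than $\theta_{\ell-1}\ge\sigma/4$ at the start of the step can pass. Such a subset lies in $\mathcal H_{\ell-1}$. By Lemma~\ref{lem:cap2}, the number of these subsets is at most
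\[
\frac{nD_{\ell-1}}{\sigma/4}=\frac{16n}{\lambda^2\alpha p_{\ell-1}}\le\frac{\alpha}{p_\ell},
\]
using $n\le\alpha^2$. They are determined before $R$ is drawn, so w.h.p.\ $R$ contains at most $2(\alpha+\lambda)$ of them.

In step $J$ we have $p_J=1$ and $\theta_J=\sigma/2$. All of $\mathcal H_J$ is selected, which gives the invariant.
\end{proof}

\begin{lemma}\label{lem:randcost}
W.h.p.\ the cover has size $O(\alpha\lambda^6)\cdot\OPT$.
\end{lemma}
\begin{proof}
There are at most $\lambda$ phases, so $O(\lambda^2(\alpha+\lambda))$ subsets are selected. Let $j$ belong to an optimal cover, and let $i$ be a fallback item in $j$. The update $(i,j)$ was live until it arrived, and $j$ was unselected when it arrived.

If $j$ is unselected when phase $\sigma$ begins, it has at most $\sigma$ live updates. By Lemma~\ref{lem:window} and Fact~\ref{fact:conc}, w.h.p.\ $O(\lambda^4\alpha)$ of them arrive during the phase. If $j$ is unselected after the last phase, it has fewer than $\lambda^6\alpha$ live updates. This also holds if there are no phases. So $j$ contains $O(\lambda^6\alpha)$ fallback items.
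\end{proof}

\begin{lemma}\label{lem:randspace}
W.h.p.\ Windowed-Cover uses $\tilde O(dn/\alpha^3+n)$ bits.
\end{lemma}
\begin{proof}
Everything except the counters takes $\tilde O(n)$ bits. After step $0$, by Lemma~\ref{lem:cap2}, the unselected subsets have total degree at most $nD_0=4\sigma dn/(\lambda^2\alpha^2)$. Each has degree at most $\sigma$. So w.h.p.\ the unselected subsets of each batch have total degree at most $2\max\{nD_0/\alpha,\lambda\sigma\}$.

A window has rate at most $2\lambda^3/\sigma$. W.h.p.\ it therefore contains $O(\lambda dn/\alpha^3+\lambda^4)$ of these updates, which bounds the number of nonzero counters.
\end{proof}

Lemmas~\ref{lem:randcost} and~\ref{lem:randspace} prove Theorem~\ref{thm:rand}.

\section{Lower Bounds}\label{sec:lb}

Our hard instances follow the pattern of \cite{AKL16,KKA23}. One subset covers all items except a small hidden set $T$. The question is whether some subset contains all of $T$, when random subsets cover $T$ poorly.

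In random order this resembles the needle problem, and we use an idea from the lower bound of Lovett and Zhang \cite{LZ23}: each planted update gets its own time interval. Two further points need care here. Updates may not repeat, and the stream gradually reveals $T$.

Let $s$ be the number of bits in the algorithm's state. By adding $O(\log(nd))$ bits, we may assume that the state includes the position in the stream. We fix the algorithm's random string, and our bounds on total variation distance hold for every such string. On an invalid stream, the transitions are defined arbitrarily.

\subsection{Two Information Inequalities}

Both lemmas are versions of standard tools \cite{BJKS04,Jay09}. We include the short proofs.

\begin{lemma}\label{lem:bits}
Let $X_1,\dots,X_m$ be independent bits of mean $\rho\in(0,1/2]$, and let $Y$ be an $s$-bit function of them. Let $P_{f,x}$ be the law of $Y$ given $X_f=x$. Then $\sum_fH^2(P_{f,0},P_{f,1})\le2s/\rho$.
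\end{lemma}
\begin{proof}
Let $P$ be the law of $Y$. Then
\[
I(X_f;Y)\ge\rho\big(D(P_{f,0}\|P)+D(P_{f,1}\|P)\big)\ge\tfrac\rho2H^2(P_{f,0},P_{f,1}),
\]
by $H^2\le D$ and the triangle inequality for $H$. By independence, $\sum_fI(X_f;Y)\le s\ln2$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $P$ and $Q$ be the laws of two Markov chains $(Y_0,\dots,Y_m)$ on a finite set, with the same start. Let $P_r$ and $Q_r$ be their transition laws out of $Y_{r-1}$, and let $\Delta=\E_P\sum_rH^2(P_r,Q_r)$. Then $\mathrm{TV}(P,Q)\le2\sqrt\Delta+5\Delta$.
\end{lemma}
\begin{proof}
Work under $P$. Put $h_r=H^2(P_r,Q_r)$ and $G_r=\sqrt{Q_r(Y_r)/P_r(Y_r)}-1$. Given the past, $G_r$ has mean $-h_r/2$ and second moment at most $h_r$. Hence $\E\sum G_r^2\le\Delta$. Since $\sum(G_r+h_r/2)$ is a martingale, also $\E|\sum G_r|\le\sqrt\Delta+\Delta/2$.

The likelihood ratio is $L=\prod(1+G_r)^2$. We claim that
\[
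\max\{0,1-L\}\le2\Big|\sum G_r\Big|+4\sum G_r^2 .
\]
This is trivial if $\sum G_r^2>1/4$. Otherwise every $|G_r|\le1/2$, and it follows from $1-L\le-\ln L$ and $\ln(1+G_r)\ge G_r-G_r^2$. Finally, $\mathrm{TV}(P,Q)=\E\max\{0,1-L\}$.
\end{proof}

\subsection{Random Order}

We now prove Theorem~\ref{thm:lb}. Set $\eps=10^{-3}$, $k=\lceil3\alpha\log_2d\rceil$, and $\rho=\eps/k$. Note that $\sqrt n\le k\le n/2$.

Let $T$ be a uniformly random set of $k$ items. Subset $d$ is $[n]\setminus T$. The other $d-1$ subsets are \emph{ordinary}, and $j^*$ is a uniformly random one of them. Each pair $f=(i,j)$ with $j$ ordinary is \emph{present} with probability $\rho$. The following all receive uniform times in $[0,1]$:
\begin{itemize}
\item each update of subset $d$;
\item each ordinary pair $f$, present or not, whose time we call $\phi_f$;
\item a \emph{planted} update $(i,j^*)$ for each $i\in T$, whose time we call $\tau_i$.
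\end{itemize}
All these choices are independent. The No stream lists the updates of subset $d$ and the present pairs, in order of time. The Yes stream also includes the planted updates.

\begin{lemma}\label{lem:gap}
If the algorithm is correct, then for some fixing of its random string its final states on the two streams are at total variation distance at least $0.33$.
\end{lemma}
\begin{proof}
With probability at least $1-k\rho=1-\eps$, no pair $(i,j^*)$ with $i\in T$ is present. Given this, the Yes stream is a uniformly random ordering of an instance with $\OPT\le2$.

The No stream is also uniformly ordered. Some item is in no subset with probability at most $ke^{-\rho(d-1)}$, which is $o(1)$ since $d\ge\alpha^2$. A fixed family of at most $2\alpha$ ordinary subsets covers $T$ with probability at most $(2\alpha\rho)^k\le d^{-3\alpha}$. By a union bound, $\OPT>2\alpha$ with probability $1-o(1)$.

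The output is thus at most $2\alpha$ with probability at least $\frac23(1-\eps)$ on Yes, and at most $\frac13+o(1)$ on No.
\end{proof}

Choose $h$ with $\rho/2<2^{-h}\le\rho$. We consider dyadic intervals $I\subseteq[0,1]$ of length $|I|=2^{-\ell}$ with $h\le\ell\le2h$. For $i\in T$, let $I(i)$ be the longest such interval that contains $\tau_i$ and no other planted time. With probability at least $1-k^22^{-2h}\ge1-\eps^2$, all the intervals $I(i)$ exist. They are pairwise disjoint.

Condition on $T$, $j^*$, and all the times. Only the presence bits remain random. Cut $[0,1]$ at the endpoints of the intervals $I(i)$. On either stream, the states at the cuts form a Markov chain. The two chains have the same transitions, except that on Yes one planted update is inserted in each $I(i)$.

Let $g(I,f,\tau)$ be the value of $H^2$ between the No transition across $I$ and the same transition with $f$ inserted at time $\tau$. Both start from the state that the No stream reaches at the beginning of $I$. Define
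\[
\Delta=\E\sum_{i\in T}g\big(I(i),(i,j^*),\tau_i\big),
\]
omitting terms for which $I(i)$ does not exist. By Lemma~\ref{lem:chain} and the concavity of the square root, the final states are at distance at most $\eps^2+2\sqrt\Delta+5\Delta$. Lemma~\ref{lem:gap} therefore gives
\begin{equation}\label{eq:delta}
\Delta>0.01 .
\end{equation}

We now bound $\Delta$ from above. Let $U_I$ be the set of items that have no update from subset $d$ by the end of $I$.

\begin{lemma}\label{lem:one}
Fix $I$. Let $i^*$ be uniform in $T$, let $\tau$ be uniform in $I$, and let $f^*=(i^*,j^*)$. Then
\[
\E\,g(I,f^*,\tau)\le4\rho+\frac{2s}{\rho|I|(d-1)}\,\E\frac1{|U_I|}.
\]
\end{lemma}
\begin{proof}
Let $Z$ record the present pairs before $I$ and the updates of subset $d$ up to the end of $I$, with their times. Then $Z$ determines $U_I$ and the state at the beginning of $I$. Let $A$ be the set of ordinary pairs $f$ with $\phi_f\in I$, together with their times. Given $Z$, the function $g$ depends only on $A$, $f$, and $\tau$, and we write it as $g_A(f,\tau)$.

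The pair $f^*$ is present or lies in $A$ with probability at most $\rho+|I|\le2\rho$. Since $g\le2$, this event contributes at most $4\rho$.

Now condition on $Z$. By symmetry, $f^*$ is uniform in $U_I\times[d-1]$, and it is independent of $A$. Let $a$ be the left endpoint of $I$. Each ordinary pair not recorded in $Z$ lies in $A$ independently, with probability $\pi=|I|/(1-\rho a)\ge|I|$ and with a uniform time in $I$. For each such pair $f$,
\[
\E\big[\mathbf 1_{f\notin A}\,g_A(f,\tau)\big]
=(1-\pi)\,\E\big[g_{A\setminus f}(f,\tau)\big]
\le\frac1\pi\,\E\big[\mathbf 1_{f\in A}\,g_{A\setminus f}(f,\phi_f)\big].
\]
Given $A$, the state at the end of $I$ is an $s$-bit function of the presence bits of the pairs in $A$. For $f\in A$, the quantity $g_{A\setminus f}(f,\phi_f)$ is exactly $H^2$ between the laws of this state when $f$ is absent and when $f$ is present. By Lemma~\ref{lem:bits}, these quantities sum to at most $2s/\rho$. Dividing by the $(d-1)|U_I|$ choices of $f^*$ and averaging over $Z$ completes the proof.
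\end{proof}

\begin{lemma}\label{lem:sum}
$\Delta\le4\eps+O\big(sk^3\log^2n/(dn)\big)$.
\end{lemma}
\begin{proof}
The event $I(i^*)=I$ says that $\tau_{i^*}\in I$, together with a condition on the other planted times. Given this event, $\tau_{i^*}$ is uniform in $I$, and the remaining variables of Lemma~\ref{lem:one} have their original law.

We claim that $\Pr[I(i^*)=I]\le2|I|^2/\rho$. If $|I|=2^{-h}$, the probability is at most $|I|$, and $|I|>\rho/2$. Otherwise, the parent of $I$ must contain another planted time, so the probability is at most $|I|\cdot2k|I|$. Lemma~\ref{lem:one} now gives
\[
\Delta\le4k\rho+\frac{4ks}{\rho^2(d-1)}\sum_I|I|\;\E\frac1{|U_I|}.
\]

Suppose that $|I|=2^{-\ell}$ and that $I$ ends at time $1-r2^{-\ell}$. Then $|U_I|$ is distributed as $k+\mathrm{Bin}(n-k,r2^{-\ell})$. For $r=0$ we have $|U_I|=k$. For $r\ge1$, the inequality $\E[1/(1+\mathrm{Bin}(m,p))]\le1/(mp)$ gives $\E[1/|U_I|]\le2^{\ell+1}/(nr)$.

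The intervals of length $2^{-\ell}$ thus contribute at most
\[
\frac{2^{-\ell}}{k}+\frac{2(\ell+1)}{n}\le\frac{2\ell+3}{n}
\]
to the sum, where we used $2^{-\ell}\le1/k$ and $k^2\ge n$. Summing over $\ell\le2h=O(\log n)$ and substituting $\rho=\eps/k$ proves the lemma.
\end{proof}

By \eqref{eq:delta} and Lemma~\ref{lem:sum}, $s=\Omega(dn/(k^3\log^2n))=\tilde\Omega(dn/\alpha^3)$. This proves Theorem~\ref{thm:lb}.

\subsection{Adversarial Order}

The next bound is due to \cite{KKA23}. We derive it from the same two lemmas in order to make the range of parameters explicit.

\begin{proposition}[\cite{KKA23}]\label{prop:kka}
Let $\sqrt n\le\alpha\le n/(40\lambda^2)$ and $d\ge\alpha^2$. In adversarial order, outputting a number in $[\OPT,\alpha\OPT]$ with probability at least $2/3$ requires $\tilde\Omega(dn^2/\alpha^4)$ bits.
\end{proposition}
\begin{proof}
Let $t=\lceil600\alpha^2\lambda^3/n\rceil\le17\alpha\lambda^2$, and let $k$ be a multiple of $t$ in $[17\alpha\lambda^2,34\alpha\lambda^2]$. Give each ordinary subset $j$ a random $k$-set $F_j$, split at random into $t$ equal parts. Each part is present independently with probability $1/t$, and subset $j$ is the union of its present parts. For a random ordinary $j^*$, subset $d$ is $[n]\setminus F_{j^*}$.

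Segment $r$ of the stream lists the present $r$-th parts, and subset $d$ comes last. This is the No stream. In the Yes stream, all parts of $j^*$ are made present, so $\OPT\le2$.

On No, w.h.p.\ each subset has at most $2\lambda$ present parts. Also w.h.p., each part of each $j\ne j^*$ meets $F_{j^*}$ in at most $2\max\{k^2/(tn),\lambda\}$ items. Then $j^*$ covers at most $k/2$ items of $F_{j^*}$, and any $2\alpha$ other subsets cover fewer than $k/2$ of them. So $\OPT>2\alpha$. The instance is feasible with probability $1-o(1)$, since each $j\ne j^*$ contains a given item with probability $k/(tn)=\Omega(1/(\alpha\lambda))$.

Condition on $j^*$ and all the parts, and apply Lemma~\ref{lem:chain} to the states between segments. On No, the state before segment $r\le t$ is independent of $j^*$ given the parts. By Lemma~\ref{lem:bits} and the convexity of $H^2$, each such segment contributes at most $2st/(d-1)$ on average over $j^*$. The last segment contributes nothing. The two streams are distinguished with constant advantage, so $2st^2/(d-1)=\Omega(1)$.
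\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the upper bounds, apply Theorems~\ref{thm:adv} and~\ref{thm:rand} with $\alpha$ divided by a suitable polylogarithmic factor.

For the lower bounds, first split the items uniformly at random between two subsets. A valid output reveals the split, so $\Omega(n)$ bits are needed in either order. If $d<\alpha^2$, then both $dn^2/\alpha^4$ and $dn/\alpha^3$ are at most $n$, and we are done. Otherwise Proposition~\ref{prop:kka} and Theorem~\ref{thm:lb} apply, because the size of an $\alpha$-approximate cover lies in $[\OPT,\alpha\OPT]$.
\end{proof}

\end{document}
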